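\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\QD}{\mathrm{QD}}
\newcommand{\QF}{\mathcal{QF}}
\newcommand{\AF}{\mathcal{AF}}
\newcommand{\MGH}{\mathcal{MGH}}
\newcommand{\T}{\mathcal T}
\newcommand{\Ads}{\mathbb A\mathrm d\mathbb S}
\newcommand{\Is}{\mathtt I}
\newcommand{\IIs}{\mathtt{II}}
\newcommand{\bI}{\mathbb I}
\newcommand{\bJ}{\mathbb J}
\newcommand{\bK}{\mathbb K}
\newcommand{\bM}{\mathbb M}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

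\begin{document}

\title[Complex hyperK\"ahler metric from the associated family]{The complex hyperK\"ahler structure on minimal surfaces in $\PSL(2,\C)$ via the associated family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
El Emam, Mazzoli, Rungi, Seppi and Tamburelli constructed a complex hyperK\"ahler structure on a deformation space of minimal surfaces in $\PSL(2,\C)$. It extends the structures of Loustau--Sanders, Donaldson and Mazzoli--Seppi--Tamburelli, which live on totally geodesic submanifolds. We give a short proof of their theorem. Along the associated family of flat connections, the Goldman form is a Laurent polynomial with three terms. Its two outer coefficients are cotangent symplectic forms, and its rank is at most $3|\chi(S)|$. Linear algebra then produces the structure. The proof needs no analytic continuation and no prior study of the holonomy map, and it applies to every component of the deformation space.
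\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $S$ be a closed oriented surface of genus at least two. Its Teichm\"uller space $\T(S)$ has a K\"ahler metric invariant under the mapping class group, the Weil--Petersson metric \cite{Ahl}. By a theorem of Goldman \cite{Gol}, the K\"ahler form can be read from the holonomy of hyperbolic structures: it is an instance of the Atiyah--Bott--Goldman form $\omega_G$ on character varieties.

\subsection{Three extensions of the Weil--Petersson metric}
Three larger deformation spaces contain $\T(S)$ and carry invariant metrics extending this one.
\begin{enumerate}
\item Quasi-Fuchsian space $\QF(S)$ has the complex bi-K\"ahler structure of Loustau and Sanders \cite{LS}.
\item Almost-Fuchsian space $\AF(S)$ has Donaldson's hyperK\"ahler structure \cite{Don}, studied further by Hodge \cite{Hod} and Trautwein \cite{Tra}.
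\item The space $\MGH(S)$ of maximal globally hyperbolic Anti-de Sitter structures on $S\times\R$ has the para-hyperK\"ahler structure of Mazzoli, Seppi and Tamburelli \cite{MST}.
\end{enumerate}

\subsection{Main result}
El Emam, Mazzoli, Rungi, Seppi and Tamburelli \cite{EMRST} unified the three. They consider a complex manifold $\bM(S)$ of dimension $6|\chi(S)|$, whose points are classes of equivariant minimal immersions of $\widetilde S$ into $\PSL(2,\C)$. One component $\bM_0(S)$ contains a complex copy of $\QF(S)$ and totally real copies of $\AF(S)$ and $\MGH(S)$. We prove the following statement, which for $\bM_0(S)$ is their main theorem \cite[Theorem 1.1]{EMRST}.

\begin{thm}\label{thm:main}
Let $\mathbf i$ be the complex structure of $\bM(S)$. Then $\bM(S)$, and in particular $\bM_0(S)$, carries a complex hyperK\"ahler structure $(g,\mathbf i,\bI,\bJ,\bK)$, invariant under the mapping class group, with the following restrictions.
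\begin{enumerate}
\item On $\QF(S)$, $(-(i/2)g,\mathbf i,\bI,\mathbf i\bI)$ is the complex bi-K\"ahler structure of Loustau--Sanders.
\item On $\AF(S)$, $(g,\bI,\bJ,\bK)$ is the hyperK\"ahler structure of Donaldson.
\item On $\MGH(S)$, $(g,\bI,\mathbf i\bJ,\mathbf i\bK)$ is the para-hyperK\"ahler structure of Mazzoli--Seppi--Tamburelli.
\end{enumerate}
Each of these three submanifolds is totally geodesic.
\end{thm}

\subsection{Construction of the tensors}
A minimal immersion determines flat connections $A_\lambda$, $\lambda\in\C^*$, and its two holonomies are those of $A_1$ and $A_{-1}$. Pulling back $\omega_G$ by $A_\lambda$ gives a closed $2$-form
\[
\Omega(\lambda)=\lambda^{-1}\Omega_1+\Omega_0+\lambda\,\Omega_2
\]
on the infinite-dimensional space of immersion data. The proof rests on two observations. First, $\Omega_1$ and $\Omega_2$ are multiples of the canonical forms of $T^*\T(S)$ and $T^*\T(\overline S)$, so they have rank $3|\chi(S)|$. Second, $\Omega(\lambda)$ factors through a cohomology group of the same dimension $3|\chi(S)|$, so its rank cannot be larger. By Lemma~\ref{lem:linear}, this forces the normal form
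\[
\Omega(\lambda)=\lambda^{-1}(x+\lambda y)^*\eps
\]
on each tangent space, where $x$ and $y$ are linear maps to a symplectic vector space $(E,\eps)$. The normal form shows at once that the three coefficients descend to $\bM(S)$, and that
\begin{equation}\label{eq:omegas}
\omega_{\bI}=2\Omega_0~,\qquad \omega_{\bJ}=2(\Omega_1-\Omega_2)~,\qquad \omega_{\bK}=-2i(\Omega_1+\Omega_2)
\end{equation}
are the K\"ahler forms of a complex hyperK\"ahler structure.

\subsection{Relation to earlier work}
The proof in \cite{EMRST} has four main steps. The holonomy is shown to be holomorphic on a Fr\'echet manifold. It is made to descend to $\bM(S)$ using complex Lie derivatives. Its differential is shown to be injective, by studying a space of equivariant immersions and the variation of the mean curvature. Finally, the hyperK\"ahler identities are continued analytically from $\AF(S)$, where they hold by Donaldson's theorem. Here the rank count replaces all four steps. The invertibility of the differential of the holonomy comes out as a consequence (Proposition~\ref{prop:tensors}).

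We use no result proved in \cite{EMRST}, but we follow its definitions and normalizations. We quote the results of Bonsante--El Emam and El Emam--Sagman that define $\bM(S)$ and place $\QF(S)$ in it. We also quote the known descriptions of the three earlier structures, which serve only to recognize them as restrictions.

Several ideas come from elsewhere. Encoding a hyperK\"ahler metric in a quadratic family of closed $2$-forms of half rank goes back to Gindikin \cite{Gin} and to twistor theory \cite{HKLR}. Its holomorphic version is the trisymplectic geometry of Jardim--Verbitsky \cite{JV}, applied to families of flat connections on a fixed Riemann surface in \cite{BBHR}. The family $A_\lambda$ and the recovery of a surface from two of its members are classical \cite{Hit90,Bob}. For almost-Fuchsian surfaces, see Fock \cite{Foc} and \cite[Theorem E]{Tra}. Relations between the Goldman form and the cotangent form were found in \cite{Lou,SS}. Closest to our computation, El Emam and Sagman \cite{ES25} evaluate the Goldman form on explicit flat connections depending on two complex structures, to prove its compatibility with Labourie's complex structure. Our contribution is the remark that the rank bound alone gives descent, compatibility, non-degeneracy and the quaternionic relations.

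\subsection*{Organization of the paper}
Section~\ref{sec:prel} fixes notation. Section~\ref{sec:min} recalls the space $\bM(S)$ and introduces $A_\lambda$. Section~\ref{sec:goldman} proves the normal form. Section~\ref{sec:hk} constructs the structure and identifies its restrictions, and Section~\ref{sec:geod} shows that the three submanifolds are totally geodesic.

\section{Preliminaries}\label{sec:prel}

Throughout, $m=3|\chi(S)|$. We identify the real tangent bundle of a complex manifold with $T^{1,0}$, so that $\mathbf i$ is multiplication by $i$.

\subsection{Complex hyperK\"ahler structures}
A holomorphic Riemannian metric $g$ is a holomorphic, non-degenerate, symmetric, $\C$-bilinear form on the tangent bundle. Its Levi-Civita connection $D$ is given by the usual Koszul formula.

\begin{defn}[\cite{BS}]
A \emph{complex hyperK\"ahler structure} consists of such a metric and of holomorphic, $g$-orthogonal, $D$-parallel endomorphisms $\bI,\bJ,\bK$ with $\bI^2=\bJ^2=\bK^2=\bI\bJ\bK=-\mathrm{Id}$. We write $\omega_{\mathbb L}=g(\mathbb L\cdot,\cdot)$ for $\mathbb L=\bI,\bJ,\bK$.
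\end{defn}

The next lemma is the holomorphic form of Hitchin's lemma \cite[Lemma 6.8]{Hit87}, also used in \cite{EMRST}.

\begin{lem}\label{lem:hitchin}
In this definition, it suffices to assume that $\omega_\bI,\omega_\bJ,\omega_\bK$ are closed, instead of assuming that $\bI,\bJ,\bK$ are parallel.
\end{lem}

\begin{proof}
By cyclic symmetry we only treat $\bI$. Let $F$ be its eigenbundle for $\kappa=\pm i$. It is isotropic, and of half rank because $\bJ$ exchanges the two eigenbundles. So $F^\perp=F$. As $\bJ-\kappa\bK=\bJ(1+\kappa\bI)$, the bundle $F$ is the kernel of the closed form $\omega_\bJ-\kappa\omega_\bK$, hence is involutive.

Let $Y,Z$ be holomorphic sections of $F$. If $X$ is also one, every term of the Koszul formula for $g(D_XY,Z)$ vanishes. Thus $D_XY\in F$ and $(D_X\bI)Y=(\kappa-\bI)D_XY=0$. For arbitrary $X$, it follows that
\[
0=\dd\omega_\bI(X,Y,Z)=g((D_X\bI)Y,Z)+g((D_Y\bI)Z,X)-g((D_Z\bI)Y,X)=2\kappa\,g(D_XY,Z)~.
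\]
So $D$ preserves both eigenbundles of $\bI$.
\end{proof}

\subsection{Holomorphic quadratic differentials}
Let $\mathcal C(S)$ be the space of complex structures compatible with the orientation. Given $J_0\in\mathcal C(S)$ with local coordinate $z$, the $(1,0)$-forms of any $J\in\mathcal C(S)$ are spanned by $\dd z+\mu\,\dd\bar z$. The Beltrami differential $\mu$ is a global holomorphic chart of $\mathcal C(S)$. Let $\QD(S)$ be the complex Fr\'echet manifold of pairs $(J,q)$, where $q$ is a $J$-holomorphic quadratic differential. It is a locally trivial $\Diff_0(S)$-bundle over $T^*\T(S)$ \cite{EE,Tro}, and $\dim_\C T^*\T(S)=m$. The Liouville form of $T^*\T(S)$ pulls back to
\begin{equation}\label{eq:liouville}
\ell(\dot\mu,\dot q)=\int_S\varphi\,\dot\mu\;\tfrac i2\,\dd z\wedge\dd\bar z~,\qquad q=\varphi\,\dd z^2~,
\end{equation}
where $z$ is a coordinate for $J$. The same applies to $\overline S$, the surface with the opposite orientation. The map $[J,q]\mapsto[-J,\bar q]$ from $T^*\T(S)$ to $T^*\T(\overline S)$ is antiholomorphic.

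\subsection{The Goldman form}\label{sec:H1}
Let $A$ be a flat $\PSL(2,\C)$-connection on $S$ with holonomy $\rho$, and let $H^k_A$ be the de Rham cohomology of its adjoint bundle. A variation $\dot A$ through flat connections is $\dd_A$-closed, and its class in $H^1_A$ is the variation of $[\rho]$. The Goldman form on $H^1_A$ is \cite{Gol}
\[
\omega_G([\alpha],[\beta])=\int_S\tr(\alpha\wedge\beta)~.
\]
If $\rho$ is irreducible, then $H^0_A=0$, since an eigenline of a non-zero invariant element of $\mathfrak{sl}(2,\C)$ would be invariant. Whenever $H^0_A=0$, Poincar\'e duality gives $H^2_A=0$, and the Euler characteristic gives $\dim H^1_A=m$.

\section{Minimal immersions in $\PSL(2,\C)$}\label{sec:min}

\subsection{The deformation space}\label{sec:def}
We give $\PSL(2,\C)$ the holomorphic metric $\langle\cdot,\cdot\rangle$ of curvature $-1$ induced by the quadratic form $-\det$ on $2\times2$ matrices. On traceless matrices, $\langle X,Y\rangle=\frac12\tr(XY)$. The group $\PSL(2,\C)^2$ acts isometrically by $(B,C)\cdot X=BXC^{-1}$.

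For $(J_1,-J_2)\in\mathcal C(S)\times\mathcal C(\overline S)$, Bers' theorem gives a quasi-Fuchsian representation, with equivariant maps $f_1$ and $\bar f_2$ from $\widetilde S$ to its two domains of discontinuity, holomorphic for $J_1$ and $-J_2$. The \emph{Bers metric} is
\[
h=-4(f_1-\bar f_2)^{-2}\,\dd f_1\,\dd\bar f_2~.
\]
It is a complex metric on $S$ of curvature $-1$ \cite{BEE}, and it depends holomorphically on $(J_1,-J_2)$ \cite[Theorem B]{ES24b}.

Consider tuples $\gamma=(J_1,q_1,-J_2,\bar q_2,u)\in\QD(S)\times\QD(\overline S)\times C^\infty(S,\C)$, and set
\[
\Is=e^{2u}h~,\qquad \IIs=\tfrac12(q_1+\bar q_2)~.
\]
Let $\mathrm M(S)$ be the set of tuples that solve the Gauss equation
\begin{equation}\label{eq:gauss}
K_\Is=-1-\frac{q_1\bar q_2}{\Is^2}~,\qquad\text{that is,}\qquad \Delta_hu=e^{2u}+e^{-2u}\frac{q_1\bar q_2}{h^2}-1~.
\end{equation}
These are the data of equivariant minimal immersions $\widetilde S\to\PSL(2,\C)$ with fundamental forms $\Is$ and $\IIs$. We construct the immersion in Lemma~\ref{lem:flat}. It is unique up to $\PSL(2,\C)^2$ by \cite[Theorem A]{BEE}, so its holonomy $(\rho_+,\rho_-)$ is defined up to conjugation.

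\begin{defn}
Let $\mathrm M^*(S)\subset\mathrm M(S)$ be the open subset where $\rho_+$ and $\rho_-$ are irreducible and the linearized operator
\begin{equation}\label{eq:lin}
\Delta_h-2e^{2u}\bigl(1-q_1\bar q_2/\Is^2\bigr)
\end{equation}
is invertible on $C^\infty(S,\C)$. The space $\bM(S)$ is obtained by collapsing each connected component of each fibre of $\mathrm M^*(S)\to T^*\T(S)\times T^*\T(\overline S)$ to a point. The component of $\bM(S)$ containing the classes $[J,0,-J,0,0]$ is $\bM_0(S)$.
\end{defn}

The complex structure in Theorem~\ref{thm:main} is the following one.

\begin{thm}[{\cite[Propositions 6.1 and 6.3]{ES25}}]\label{thm:ES}
The space $\mathrm M^*(S)$ is a complex Fr\'echet submanifold of $\QD(S)\times\QD(\overline S)\times C^\infty(S,\C)$, and its projection to $\QD(S)\times\QD(\overline S)$ is a local biholomorphism. The space $\bM(S)$ is a complex manifold, the quotient map $p\colon\mathrm M^*(S)\to\bM(S)$ is holomorphic, and
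\[
\pi=(\pi_1,\pi_2)\colon\bM(S)\to T^*\T(S)\times T^*\T(\overline S)
\]
is a local biholomorphism.
\end{thm}

Since $\QD(S)\to T^*\T(S)$ is locally trivial, $p$ is locally the projection of a product. Its fibres are connected by definition. The group $\Diff_+(S)$ acts on $\mathrm M^*(S)$ by pull-back. This induces an action of the mapping class group on $\bM(S)$, which preserves $\bM_0(S)$.

\subsection{The associated family}\label{sec:family}
Let $\gamma\in\mathrm M(S)$. Locally we can factor
\[
\Is=\theta_1\theta_2~,\qquad q_1=\theta_1\psi_1~,\qquad \bar q_2=\theta_2\psi_2~,
\]
where $\theta_1,\psi_1$ are $(1,0)$-forms for $J_1$, and $\theta_2,\psi_2$ are $(1,0)$-forms for $-J_2$. In particular $\theta_j\wedge\psi_j=0$, while $\theta_1\wedge\theta_2$ never vanishes. The Levi-Civita connection form of $\Is$ is the unique complex $1$-form $a$ satisfying the first two of Cartan's equations
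\begin{equation}\label{eq:cartan}
\dd\theta_1=-a\wedge\theta_1~,\qquad \dd\theta_2=a\wedge\theta_2~,\qquad \dd a=\tfrac12K_\Is\,\theta_1\wedge\theta_2~.
\end{equation}
For $\lambda\in\C^*$, define
\begin{equation}\label{eq:A}
A_\lambda=\frac12\begin{pmatrix}a&\lambda^{-1}\theta_1+\psi_2\\ \lambda\theta_2-\psi_1&-a\end{pmatrix}~.
\end{equation}
Any other factorization has the form $(t\theta_1,t^{-1}\theta_2,t^{-1}\psi_1,t\psi_2)$, with connection form $a-\dd t/t$. This changes $A_\lambda$ by the gauge transformation $G_t=\pm\diag(t^{-1/2},t^{1/2})$. Hence $A_\lambda$ is a connection on a $\PSL(2,\C)$-bundle over $S$.

\begin{lem}\label{lem:flat}
Every $A_\lambda$ is flat, and the holonomy of $A_{\pm1}$ is $\rho_\pm$.
\end{lem}

\begin{proof}
We first claim that
\begin{equation}\label{eq:codazzi}
\dd\psi_1=a\wedge\psi_1~,\qquad \dd\psi_2=-a\wedge\psi_2~.
\end{equation}
These equations do not depend on the factorization. For the first, take $\theta_1=\dd z$ with $z$ a coordinate for $J_1$. Then $a\wedge\dd z=0$ by \eqref{eq:cartan}, and $\psi_1$ is a holomorphic $1$-form, so both sides vanish. The second is symmetric.

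Put $\beta_1=\lambda^{-1}\theta_1+\psi_2$ and $\beta_2=\lambda\theta_2-\psi_1$. The equation $\dd A_\lambda+A_\lambda\wedge A_\lambda=0$ reads
\[
\dd\beta_1=-a\wedge\beta_1~,\qquad \dd\beta_2=a\wedge\beta_2~,\qquad \dd a=-\tfrac12\beta_1\wedge\beta_2~.
\]
The first two follow from \eqref{eq:cartan} and \eqref{eq:codazzi}. The third is \eqref{eq:gauss}, because
\[
\beta_1\wedge\beta_2=\theta_1\wedge\theta_2+\psi_1\wedge\psi_2=(1+q_1\bar q_2/\Is^2)\,\theta_1\wedge\theta_2~.
\]

On $\widetilde S$, solve $F_\pm^{-1}\dd F_\pm=A_{\pm1}$. With $H=\diag(1,-1)$, set $\sigma=F_+F_-^{-1}$ and $N=F_+HF_-^{-1}$. Both are unchanged by $F_\pm\mapsto F_\pm G_t$, so they are equivariant under the pair of holonomies of $A_1$ and $A_{-1}$. We compute
\[
F_+^{-1}\dd\sigma\,F_-=A_1-A_{-1}=\begin{pmatrix}0&\theta_1\\ \theta_2&0\end{pmatrix}~,\qquad
F_+^{-1}\dd N\,F_-=A_1H-HA_{-1}=-\begin{pmatrix}0&\psi_2\\ \psi_1&0\end{pmatrix}~.
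\]
Thus $N$ is a unit normal, $\langle\dd\sigma,\dd\sigma\rangle=\Is$ and $-\langle\dd N,\dd\sigma\rangle=\IIs$. So $\sigma$ is the immersion with data $\gamma$.
\end{proof}

The choice between the two unit normals is fixed by a bi-invariant volume form on $\PSL(2,\C)$, whose sign is a convention. We take the sign that selects $N$. The other would replace $(q_1,\bar q_2)$ by $(-q_1,-\bar q_2)$ everywhere.

To let $\gamma$ vary, fix $J_0\in\mathcal C(S)$. In each chart $z$ of $J_0$, take $\theta_1=\dd z+\mu\,\dd\bar z$, where $\mu$ is the Beltrami differential of $J_1$. The transition functions $t=\dd z'/\dd z$ do not depend on $\gamma$, so all the $A_\lambda(\gamma)$ live on one bundle. The forms $\theta_2,\psi_1,\psi_2,a$ are obtained from $\mu,\Is,q_1,\bar q_2$ by differentiation along $S$ and by rational operations with nowhere vanishing denominators. Therefore $A_\lambda$ depends holomorphically on $\gamma\in\mathrm M^*(S)$.

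\section{The Goldman form along the associated family}\label{sec:goldman}

\subsection{The three coefficients}
For $v,v'\in T_\gamma\mathrm M^*(S)$, we denote derivatives along $v$ by a dot and along $v'$ by a prime. Define
\[
\eta_\lambda(v)=[\dot A_\lambda]\in H^1_{A_\lambda}~,\qquad
\Omega(\lambda)(v,v')=\omega_G\bigl(\eta_\lambda(v),\eta_\lambda(v')\bigr)=\int_S\tr(\dot A_\lambda\wedge A'_\lambda)~.
\]
The form $\Omega(\lambda)$ is the pull-back, by a holomorphic map, of a constant form on the affine space of connections. So it is closed and $\C$-bilinear. Changing $J_0$ changes $A_\lambda$ by a gauge transformation depending on $\gamma$, hence changes $\dot A_\lambda$ by conjugation and an exact term. So $\Omega(\lambda)$ is independent of $J_0$, and is therefore invariant under $\Diff_+(S)$.

Let $\ell_j$ be the pull-back of the Liouville form by $\pi_j\circ p$.

\begin{lem}\label{lem:coeff}
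We have $\Omega(\lambda)=\lambda^{-1}\Omega_1+\Omega_0+\lambda\Omega_2$, where the coefficients are closed, $\C$-bilinear and $\Diff_+(S)$-invariant. Moreover $\Omega_j=\frac i2\,\dd\ell_j$ for $j=1,2$.
\end{lem}

\begin{proof}
By \eqref{eq:A}, the only powers of $\lambda$ that occur are $\lambda^{-1},1,\lambda$. The coefficients are linear combinations of three values of $\Omega(\lambda)$, so they inherit its properties. The outer ones are
\[
\Omega_j(v,v')=\frac{(-1)^j}4\int_S\bigl(\dot\psi_j\wedge\theta_j'+\dot\theta_j\wedge\psi_j'\bigr)=\frac{(-1)^j}4\,\dd\alpha_j(v,v')~,
\qquad\text{where}\quad\alpha_j(v)=\int_S\psi_j\wedge\dot\theta_j~.
\]
Since $\psi_j\wedge\theta_j=0$, the integrand of $\alpha_j$ does not change when the factorization is rescaled by $t$, even if $t$ depends on $\gamma$. To evaluate $\alpha_1$ at a given point, we may thus take $J_0$ to be the structure $J_1$ of that point. Then $\psi_1=\varphi\,\dd z$ and $\dot\theta_1=\dot\mu\,\dd\bar z$, so $\alpha_1=-2i\ell_1$ by \eqref{eq:liouville}. The same computation on $\overline S$ gives $\alpha_2=2i\ell_2$, the sign coming from the orientation.
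\end{proof}

\subsection{Families of forms of constant rank}

\begin{lem}\label{lem:linear}
Let $\Omega_0,\Omega_1,\Omega_2$ be alternating forms on a complex vector space $V$, possibly of infinite dimension, and set $\Omega(\lambda)=\lambda^{-1}\Omega_1+\Omega_0+\lambda\Omega_2$. Assume that:
\begin{enumerate}
\item $\Omega_1$ and $\Omega_2$ have finite rank $m$, and $V=\ker\Omega_1+\ker\Omega_2$;
\item $\Omega(\lambda)$ has rank at most $m$ for infinitely many $\lambda$.
\end{enumerate}
Then there are a symplectic vector space $(E,\eps)$ of dimension $m$ and a surjective linear map $(x,y)\colon V\to E\oplus E$ such that
\begin{equation}\label{eq:normal}
\Omega(\lambda)=\lambda^{-1}(x+\lambda y)^*\eps\qquad\text{for all }\lambda\in\C^*~.
\end{equation}
\end{lem}

\begin{proof}
Put $B_\lambda=\Omega_1+\lambda\Omega_0+\lambda^2\Omega_2$. Its minors of size $m+1$ are polynomials in $\lambda$ with infinitely many zeros. So $B_\lambda$ has rank at most $m$ for every $\lambda$.

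Let $W=\ker\Omega_1$, and choose a complement $E$ of $W$ inside $\ker\Omega_2$. Then $\dim E=m$ and $\eps=\Omega_1|_E$ is non-degenerate. For small $\lambda$ the form $B_\lambda$ is still non-degenerate on $E$, so the rank bound gives $V=E\oplus\ker B_\lambda$. Hence for $w\in W$ there is a unique $e(\lambda)\in E$ with
\begin{equation}\label{eq:kernel}
B_\lambda(w+e(\lambda),v)=0\qquad\text{for all }v\in V~.
\end{equation}
Restricting to $v\in E$ gives an invertible linear system for $e(\lambda)$. So $e(\lambda)$ is holomorphic in $\lambda$ and linear in $w$, and $e(0)=0$. Write $e(\lambda)=-\lambda Tw+O(\lambda^2)$, with $T\colon W\to E$ linear.

The coefficient of $\lambda$ in \eqref{eq:kernel} gives
\begin{equation}\label{eq:first}
\Omega_0(w,v)=\Omega_1(Tw,v)\qquad(w\in W,\ v\in V)~.
\end{equation}
In particular $\Omega_0$ vanishes on $\ker\Omega_1\times\ker\Omega_1$. The hypotheses are symmetric under exchanging $\Omega_1$ with $\Omega_2$ and $\lambda$ with $\lambda^{-1}$. So $\Omega_0$ also vanishes on $\ker\Omega_2\times\ker\Omega_2$, hence on $E\times E$.

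For $v=w'\in W$, the coefficient of $\lambda^2$ in \eqref{eq:kernel} gives, together with \eqref{eq:first},
\begin{equation}\label{eq:second}
\Omega_2(w,w')=\Omega_0(Tw,w')=\eps(Tw,Tw')~.
\end{equation}
As $\Omega_2|_W$ has rank $m$, the map $T$ is onto. Define $x(e+w)=e$ and $y(e+w)=Tw$ for $e\in E$ and $w\in W$. Then $(x,y)$ is onto, $\Omega_1=x^*\eps$, and $\Omega_2=y^*\eps$ by \eqref{eq:second}. Finally $\Omega_0(v,v')=\eps(xv,yv')+\eps(yv,xv')$ by \eqref{eq:first}. This is \eqref{eq:normal}.
\end{proof}

\subsection{Descent to $\bM(S)$}

\begin{prop}\label{prop:descent}
The forms $\Omega_0,\Omega_1,\Omega_2$ descend to closed holomorphic $2$-forms on $\bM(S)$, invariant under the mapping class group. For every $\gamma\in\mathrm M^*(S)$, there is an isomorphism $(x,y)\colon T_{p(\gamma)}\bM(S)\to E\oplus E$ for which \eqref{eq:normal} holds. Moreover $\ker x=\ker\dd\pi_1$ and $\ker y=\ker\dd\pi_2$, and $\eta_{\pm1}$ is the composition of $(x\pm y)\circ\dd p$ with an isomorphism $E\to H^1_{A_{\pm1}}$.
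\end{prop}

\begin{proof}
We apply Lemma~\ref{lem:linear} to $V=T_\gamma\mathrm M^*(S)$. The map $\pi\circ p$ is a submersion to a product of two symplectic manifolds of dimension $m$. So Lemma~\ref{lem:coeff} gives hypothesis (1), with $\ker\Omega_j=\ker\dd(\pi_j\circ p)$. Since $\rho_+$ is irreducible, $H^0_{A_1}=0$. The holonomy of $A_\lambda$ is continuous in $\lambda$, so $H^0_{A_\lambda}=0$ for $\lambda$ near $1$. For these $\lambda$, the form $\Omega(\lambda)=\eta_\lambda^*\omega_G$ factors through a space of dimension $m$. This gives hypothesis (2).

We obtain $(x,y)\colon V\to E\oplus E$ with $\ker x=\ker\Omega_1$ and $\ker y=\ker\Omega_2$. Hence $\ker(x,y)=\ker\dd p$, and $(x,y)$ induces the required isomorphism. Next, $\ker\eta_{\pm1}\subset\ker\Omega(\pm1)=\ker(x\pm y)$. The first space has codimension at most $m$, since $\rho_\pm$ is irreducible, and the last has codimension $m$. So they are equal, which proves the claim on $\eta_{\pm1}$.

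By \eqref{eq:normal}, each of $\Omega_0,\Omega_1,\Omega_2$ vanishes as soon as one argument lies in $\ker\dd p$. In a product chart for $p$, it is therefore of the form $\sum f_{kl}\,\dd s^k\wedge\dd s^l$, where the $s^k$ are real coordinates on $\bM(S)$. Since the form is closed, the $f_{kl}$ are locally constant along the fibres of $p$. The fibres are connected, so the form descends. The result is invariant, closed and of type $(2,0)$, hence holomorphic.
\end{proof}

From now on we regard $\eta_{\pm1}$ as defined on $T_{p(\gamma)}\bM(S)$.

\section{The complex hyperK\"ahler structure}\label{sec:hk}

\subsection{The tensors $g,\bI,\bJ,\bK$}

\begin{prop}\label{prop:tensors}
There is a complex hyperK\"ahler structure on $\bM(S)$ with K\"ahler forms \eqref{eq:omegas}. It is invariant under the mapping class group, and it has the following properties.
\begin{enumerate}
\item[(a)] $\dd\pi_1\circ\bI=i\,\dd\pi_1$ and $\dd\pi_2\circ\bI=-i\,\dd\pi_2$.
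\item[(b)] The differential of the holonomy, $(\eta_1,\eta_{-1})$, is an isomorphism, and $\eta_{\pm1}\circ\bJ=\mp i\,\eta_{\pm1}$.
\item[(c)] $\omega_\bI=\eta_1^*\omega_G+\eta_{-1}^*\omega_G$.
\end{enumerate}
\end{prop}

\begin{proof}
Identify a tangent space with $E\oplus E$ by Proposition~\ref{prop:descent}. For $v=(x,y)$ and $v'=(x',y')$, the normal form says that
\[
\Omega_1(v,v')=\eps(x,x')~,\qquad \Omega_0(v,v')=\eps(x,y')+\eps(y,x')~,\qquad \Omega_2(v,v')=\eps(y,y')~.
\]
Define
\[
\bI v=(ix,-iy)~,\qquad \bJ v=(-iy,-ix)~,\qquad \bK v=(y,-x)~,\qquad g(v,v')=2i\bigl(\eps(y,x')-\eps(x,y')\bigr)~.
\]
The form $g$ is symmetric and non-degenerate, and $\bI^2=\bJ^2=\bK^2=-\mathrm{Id}$ with $\bI\bJ=\bK$. Substituting, we find
\[
g(\bI\cdot,\cdot)=2\Omega_0~,\qquad g(\bJ\cdot,\cdot)=2(\Omega_1-\Omega_2)~,\qquad g(\bK\cdot,\cdot)=-2i(\Omega_1+\Omega_2)~.
\]
These forms are alternating, so $\bI,\bJ,\bK$ are orthogonal. Viewing $2$-forms as maps $v\mapsto\omega(v,\cdot)$, we have
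\begin{equation}\label{eq:recover}
\bI=\omega_\bK^{-1}\omega_\bJ~,\qquad \bJ=\omega_\bI^{-1}\omega_\bK~,\qquad \bK=\bI\bJ~,\qquad g=\omega_\bI(\cdot,\bI\cdot)~.
\end{equation}
Thus the four tensors do not depend on the identification with $E\oplus E$. They are holomorphic and invariant because the forms \eqref{eq:omegas} are. Those forms are closed, so $\bI,\bJ,\bK$ are parallel by Lemma~\ref{lem:hitchin}.

Finally, up to isomorphisms, $\dd\pi_1$, $\dd\pi_2$ and $\eta_{\pm1}$ are the maps $x$, $y$ and $x\pm y$. This gives (a) and (b). Item (c) is the identity $2\Omega_0=\Omega(1)+\Omega(-1)$.
\end{proof}

\subsection{The three submanifolds}\label{sec:loci}
We recall how the three spaces sit in $\bM_0(S)$.

\subsubsection*{The spaces $\AF(S)$ and $\MGH(S)$}
A point of $\AF(S)$ is represented by an equivariant minimal surface in $\mathbb H^3$ with principal curvatures in $(-1,1)$. Its holonomy $\rho$ is quasi-Fuchsian. A point of $\MGH(S)$ is represented by an equivariant maximal surface in $\Ads^3$, and its holonomy $(\rho_l,\rho_r)$ is a pair of Fuchsian representations \cite{Mes}. In both cases, write the fundamental forms as $e^{2u}h$ and $\operatorname{Re}q$, where $h$ is the hyperbolic metric of a complex structure $J$. The class $[J,q]$ identifies $\AF(S)$ with a connected open subset of $T^*\T(S)$ \cite{Uhl,Tra}, and $\MGH(S)$ with all of $T^*\T(S)$ \cite{KS}.

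Both target spaces are totally geodesic in $\PSL(2,\C)$: $\mathbb H^3$ as the positive Hermitian matrices, and $\Ads^3$ as $\PSL(2,\R)$. The unit normal in $\PSL(2,\C)$ is $c$ times the real one, where the constant $c$ is $\pm1$ for $\mathbb H^3$ and $\pm i$ for $\Ads^3$. So the surfaces become minimal surfaces in $\PSL(2,\C)$ with data
\[
(J,cq,-J,c\bar q,u)~,
\]
and with holonomy $(\rho,{}^t\bar\rho^{-1})$ and $(\rho_l,\rho_r)$ respectively. These representations are irreducible. The operator \eqref{eq:lin} becomes $\Delta_h-2e^{2u}(1-c^2|q|^2/\Is^2)$, where $\pm|q|/\Is$ are the principal curvatures. Its zeroth order coefficient is negative in both cases, so it is invertible.

We thus get smooth maps from $\AF(S)$ and $\MGH(S)$ to $\bM_0(S)$. Their composition with $\pi$ is
\begin{equation}\label{eq:graph}
[J,q]\longmapsto\bigl([J,cq],[-J,c\bar q]\bigr)~.
\end{equation}
The first component is a holomorphic open embedding and the second is antiholomorphic. So both maps are totally real embeddings of half dimension.

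\subsubsection*{The space $\QF(S)$}
Send each point of $\widetilde S$ to the rotation of order two about the geodesic of $\mathbb H^3$ with endpoints $f_1$ and $\bar f_2$. This immersion has data $(J_1,0,-J_2,0,0)$ and holonomy $(\rho,\rho)$, where $\rho$ has Bers parameters $([J_1],[-J_2])$ \cite{BEE}. Here \eqref{eq:lin} is $\Delta_h-2$. By \cite[Theorem 5.16]{ES24a}, the pairs $(J_1,-J_2)$ for which this operator is invertible form an open set, which meets every fibre over $\T(S)\times\T(\overline S)$ in a non-empty connected set. Hence the class of the data in $\bM(S)$ depends only on $\rho$. We obtain a holomorphic embedding
\[
\QF(S)\cong\T(S)\times\T(\overline S)\longrightarrow\bM_0(S)~,
\]
whose composition with $\pi$ is the zero section.

\subsection{The restrictions}
We quote the descriptions of the three known structures. Signs and overall scales vary in the literature. We take them as recorded in \cite[Section 5]{EMRST}, since Theorem~\ref{thm:main} is stated in that normalization.

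\begin{thm}\label{thm:known}\leavevmode
\begin{enumerate}
\item \textup{\cite[Theorems 5.7 and 5.8]{LS}} The Loustau--Sanders structure on $\T(S)\times\T(\overline S)$ consists of the complex structures $(i,i)$ and $(i,-i)$, their product $\mathcal P$, and the metric $\omega_G(\mathcal P\cdot,\cdot)$.
\item \textup{\cite{Don,Tra}, \cite[Propositions 5.2.6 and 5.3.5]{Hod}} In Donaldson's structure $(\mathbf g,\mathbf I,\mathbf J,\mathbf K)$, the tensor $\mathbf I$ is the complex structure of $T^*\T(S)$, the tensor $\mathbf J$ acts by $\dot\rho\mapsto-i\dot\rho$, and $\omega_{\mathbf I}=2\operatorname{Re}\omega_G$.
\item \textup{\cite[Theorems B and C, Corollary H]{MST}} In the para-hyperK\"ahler structure $(\mathbf g,\mathbf I,\mathbf J,\mathbf K)$, the tensor $\mathbf I$ is the complex structure of $T^*\T(S)$, the tensor $\mathbf J$ acts by $(\dot\rho_l,\dot\rho_r)\mapsto(\dot\rho_l,-\dot\rho_r)$, and $\omega_{\mathbf I}$ is the sum of the Goldman forms of $\rho_l$ and $\rho_r$.
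\end{enumerate}
In the last two cases, $\mathbf K=\mathbf I\mathbf J$ and $\mathbf g=\omega_{\mathbf I}(\cdot,\mathbf I\cdot)$.
\end{thm}

\begin{proof}[Proof of items (1)--(3) of Theorem~\ref{thm:main}]
We compare this list with (a), (b) and (c) of Proposition~\ref{prop:tensors}.

(1) On $\QF(S)$, the tensor $\mathbf i$ is $(i,i)$, and $\bI$ is $(i,-i)$ by (a). So $\mathbf i\bI=\mathcal P$. The two holonomies coincide, so $\omega_\bI=2\omega_G$ by (c). Therefore
\[
-\tfrac i2\,g=-i\,\omega_G(\cdot,\bI\cdot)=i\,\omega_G(\bI\cdot,\cdot)=\omega_G(\mathcal P\cdot,\cdot)~.
\]

(2) By (a) and \eqref{eq:graph}, $\bI$ preserves $T\AF(S)$ and restricts to $\mathbf I$. The second holonomy ${}^t\bar\rho^{-1}$ is conjugate to $\bar\rho$. It depends antiholomorphically on $\rho$, and its Goldman form is $\overline{\omega_G}$. So, for $v\in T\AF(S)$, the vector $\mathbf Jv$ satisfies $\eta_{\pm1}(\mathbf Jv)=\mp i\,\eta_{\pm1}(v)$. By (b), $\mathbf Jv=\bJ v$. By (c), $\omega_\bI$ restricts to $\omega_G+\overline{\omega_G}=\omega_{\mathbf I}$. Hence $\bK=\bI\bJ$ and $g=\omega_\bI(\cdot,\bI\cdot)$ restrict to $\mathbf K$ and $\mathbf g$.

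(3) As before, $\bI$ restricts to $\mathbf I$ on $\MGH(S)$. By (b), $\eta_{\pm1}\circ\mathbf i\bJ=\pm\eta_{\pm1}$, so $\mathbf i\bJ$ restricts to $\mathbf J$. By (c), $\omega_\bI$ restricts to $\omega_{\mathbf I}$. Hence $\mathbf i\bK=\bI(\mathbf i\bJ)$ and $g$ restrict to $\mathbf K$ and $\mathbf g$.
\end{proof}

\section{Totally geodesic submanifolds}\label{sec:geod}

The next proposition completes the proof of Theorem~\ref{thm:main}. For $\AF(S)$ and $\MGH(S)$ the argument is that of \cite{EMRST}. For $\QF(S)$, a single global involution replaces the local $\C^*$-action used there.

\begin{prop}
The submanifolds $\AF(S)$, $\MGH(S)$ and $\QF(S)$ are totally geodesic.
\end{prop}

\begin{proof}
Let $Y$ be $\AF(S)$ or $\MGH(S)$. Along $Y$ we have $T\bM(S)=TY\oplus\mathbf i\,TY$, and $g|_{TY}=\mathbf g$ is real and non-degenerate. Let $X,X',Z$ be vector fields on $Y$, and write $D_XX'=U+\mathbf iU'$ with $U,U'\in TY$. The Koszul formula shows that $g(D_XX',Z)$ is real. So $\mathbf g(U',Z)=0$ for all $Z$, and $U'=0$.

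For $\QF(S)$, consider the involution
\[
\iota(J_1,q_1,-J_2,\bar q_2,u)=(J_1,-q_1,-J_2,-\bar q_2,u)~.
\]
It preserves \eqref{eq:gauss} and \eqref{eq:lin}. By \eqref{eq:A},
\[
A_\lambda(\iota\gamma)=HA_{-\lambda}(\gamma)H^{-1}~,
\]
so $\iota$ exchanges the two holonomies and preserves $\mathrm M^*(S)$. It permutes the fibres of $\pi\circ p$, hence descends to a holomorphic involution of $\bM(S)$. The same formula gives $\iota^*\Omega(\lambda)=\Omega(-\lambda)$. Thus $\iota$ preserves $\omega_\bI$ and changes the signs of $\omega_\bJ$ and $\omega_\bK$. By \eqref{eq:recover}, it is an isometry of $g$.

The map $\iota$ fixes $\QF(S)$ pointwise, and under $\pi$ it covers multiplication by $-1$ in the cotangent fibres. So the vectors fixed by $\dd\iota$ along $\QF(S)$ are exactly those tangent to $\QF(S)$. If $X,X'$ are vector fields on $\QF(S)$, then $D_XX'$ is fixed by $\dd\iota$, and is therefore tangent to $\QF(S)$.
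\end{proof}

\end{document}
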